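\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\res}{\operatorname{Res}}

\begin{document}
\title[Linial arrangements with unequal intervals]{The Postnikov--Stanley
Riemann Hypothesis\\ for Unequal Intervals\\ and for Characteristic
Quasi-polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A conjecture of Postnikov and Stanley, now a theorem, places the roots of
the characteristic polynomial of an extended Linial arrangement on a
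vertical line. We determine exactly how far this extends in two directions.
First we let long and short roots carry different intervals of hyperplanes.
In rank two the roots always stay on a line. In higher rank they do so if
and only if two linear inequalities hold, apart from one explicit family in
type $C$. Second, for a common interval $[a,b]$, we show that every
constituent of the characteristic quasi-polynomial has its roots on the
line, except for the even constituents in types $E_7$ and $E_8$ when $4$
divides $a+b$. Those have no root on the line. In all positive cases the
roots are simple unless they all coincide.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a finite set of affine hyperplanes in $\R^\ell$. By Whitney's
theorem, its \textit{characteristic polynomial} \cite[\S 2.3]{OT} is
\begin{equation}\label{whitney}
\chi(\A,t)=\sum_{\mathcal B\subseteq\A,\ \cap\mathcal B\ne\emptyset}
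(-1)^{\#\mathcal B}\,t^{\dim\cap\mathcal B}.
\end{equation}
The mean of its roots is $\nu=\#\A/\ell$. One says that $\A$ satisfies the
``Riemann hypothesis'' if every root has real part $\nu$. This implies the
\textit{functional equation} $\chi(\A,2\nu-t)=(-1)^\ell\chi(\A,t)$.

Let $\Phi$ be a reduced irreducible crystallographic root system of rank
$\ell$, with positive system $\Phi^+$ and Weyl group $W$. Call an interval
of integers $[a,b]$ \textit{admissible} if $a\le1\le b$ and $a+b\ge1$. Given
admissible intervals $I_\alpha$ depending only on the length of the root
$\alpha$, let $\A(\Phi,I)$ consist of the hyperplanes
\[ (\alpha,x)=j\quad\text{for }\alpha\in\Phi^+\text{ and }j\in I_\alpha. \]
The constant choice $I_\alpha=[1,b]$ gives the \textit{extended Linial
arrangements}.

\begin{conjecture}[{\cite[\S 9]{PS}}]\label{conj}
If all the intervals $I_\alpha$ are equal, then $\A(\Phi,I)$ satisfies the
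Riemann hypothesis.
\end{conjecture}

Postnikov and Stanley proved this in type $A$, and Athanasiadis \cite{Ath}
for all classical types. Yoshinaga proved the functional equation for all
types \cite{Yo1}, and the conjecture for the exceptional types when $a+b$ is
large \cite{Yo2}. Tamura \cite{Ta} completed the proof by a reduction to
finitely many cases, which he checked by computer.

Athanasiadis \cite[\S 6, Remark 3]{Ath} suggested that the phenomenon holds
more generally. Intervals depending on the root length were considered by
Abe and Terao \cite{AT}, who studied freeness when each $a+b$ is $0$ or $1$.
Formulae for characteristic polynomials of deformations of types $A$, $B$
and $D$ with root-dependent intervals appear in \cite{CLW}.

\vspace{0.1in}
\textit{The main results}. Our first theorem decides the question for all
pairs of admissible intervals. Subscripts $s$ and $l$ refer to short and
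long roots.

\begin{theorem}\label{main1}
Let $\Phi$ have two root lengths and let $\A=\A(\Phi,I)$, where
$I_s=[a_s,b_s]$ and $I_l=[a_l,b_l]$ are admissible. If $\ell=2$, then $\A$
satisfies the Riemann hypothesis. If $\ell\ge3$, the following are
equivalent:
\begin{enumerate}
\item[(i)] $\A$ satisfies the Riemann hypothesis;
\item[(ii)] $\A$ satisfies the functional equation;
\item[(iii)] either
\begin{equation}\label{ineq}
a_s+b_s\le b_l+1\quad\text{and}\quad a_l+b_l\le 2b_s+2,
\end{equation}
or $\Phi=C_\ell$, $I_l=\{1\}$ and $a_s+b_s=3$.
\end{enumerate}
Whenever the Riemann hypothesis holds, the roots are simple unless
$\chi(\A,t)=(t-\nu)^\ell$.
\end{theorem}

Equal intervals always satisfy \eqref{ineq}. The corresponding
classification for the non-reduced system $BC_n$, with three intervals, is
contained in Theorem \ref{classical}.

Let $Z$ be the coweight lattice, and let $N(q)$ be the number of points of
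$Z/qZ$ which satisfy none of the equations of $\A(\Phi,I)$ modulo $q$. For
large $q$ this is a quasi-polynomial \cite{KTT}. Its \textit{constituent}
$\chi_r$ is the polynomial which gives $N(q)$ for large $q\equiv r$ modulo
a period, and $\chi_1$ is the characteristic polynomial. For the exceptional
types and large $a+b$, Yoshinaga \cite{Yo2} showed that the roots of
$\chi_r$ have real part $\nu$, provided $r$ is odd in types $E_7$ and $E_8$.
Our second theorem covers every type, interval and residue.

\begin{theorem}\label{main2}
Let all $I_\alpha$ equal the admissible interval $[a,b]$, with $a+b\ge2$.
If $\Phi$ is $E_7$ or $E_8$, $4$ divides $a+b$ and $r$ is even, then no root
of $\chi_r$ has real part $\nu$. In every other case $\chi_r$ has $\ell$
distinct roots, all with real part $\nu$.
\end{theorem}

For $a+b=1$ every constituent is $(t-\nu)^\ell$; see \cite{Yo1} or
Proposition \ref{waves}. Thus Conjecture \ref{conj} follows from the case
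$r=1$. Our computations can be carried out by hand, but they rely on the
classification of root systems. We do not obtain a case-free proof.

\vspace{0.1in}
Section 2 collects the tools: a lemma of de Bruijn and a count by alcoves.
Section 3 treats unequal intervals for the classical types, and Section 4
for $G_2$ and $F_4$. Section 5 studies the constituents for equal intervals.
The two theorems are deduced in Section 6, and Section 7 contains remarks.

\section{Background}

We use the finite field method \cite[Thm.\ 2.1]{Ath}: if $\A$ is defined by
integer equations, then for all large primes $q$ the number of points of
$\Z_q^\ell$ lying on none of its hyperplanes is $\chi(\A,q)$.

\vspace{0.1in}
\noindent\textit{Notation.} We write $T=t-\nu$,
$\phi_m(y)=1+y+\dots+y^{m-1}$ and
\[ I_\alpha=[1-k_\alpha,\ k_\alpha+m_\alpha-1]. \]
Thus $k=1-a\ge0$, $m=a+b\ge1$ and $k+m=b+1$. Let $D=d/dt$ and $S=e^{-D}$, so
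that $S^aP(t)=P(t-a)$. A power series $g(D)$ acts on polynomials by
\begin{equation}\label{residue}
g(D)\,t^p=p!\,\res_{x=0}\ g(x)\,e^{tx}x^{-p-1}dx.
\end{equation}
A Laurent polynomial $g(S)$ is \textit{circular} if $g(1)=1$ and its nonzero
roots have modulus $1$. For $\ell\ge3$, let $\kappa_3$ be the coefficient of
$T^{\ell-3}$ in $\chi(\A,t)$. The functional equation forces $\kappa_3=0$.

\vspace{0.1in}
The next lemma is essentially due to de Bruijn \cite{dB}. For $\Delta=0$ it
refines the lemma on shift operators used in \cite{PS,Ath}.

\begin{lemma}\label{debruijn}
Let $G\in\R[t]$ be nonconstant, even or odd, with all roots in the strip
$|\re t|\le\Delta$. Let $g(S)=S^{a_0}\prod_{j=1}^p(S^{a_j}-\xi_j)$, where
$a_j>0$, $|\xi_j|=1$ and $\xi_j\ne1$ for $j\ge1$. If
$4\Delta^2<\sum_{j\ge1}a_j^2$, then the roots of $g(S)G$ are simple and have
real part $a_0+\frac12\sum_{j\ge1}a_j$.
\end{lemma}

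\begin{proof}
The polynomial $P(s)=i^{-\deg G}G(is)$ is real, with roots in
$|\im s|\le\Delta$. Up to a constant and a translation of $t$ by $b=a_j/2$,
the $j$th factor replaces $P$ by $\eta P(s+ib)+\bar\eta P(s-ib)$, where
$\re\eta\ne0$. This is a real polynomial of the same degree. For real $x,y$
we have
\[ |(s+ib-x)^2+y^2|^2-|(s-ib-x)^2+y^2|^2
=8b\,(\im s)\,(|s-x|^2+b^2-y^2). \]
Apply this to each root $x\pm iy$ of $P$. It gives $|P(s+ib)|>|P(s-ib)|$
whenever $\im s>0$ and $(\im s)^2>\Delta^2-b^2$. So each factor replaces
$\Delta^2$ by $\max(\Delta^2-b^2,0)$, and the final roots are real. Before
the last step we have $\Delta<b$, so $P(s+ib)$ has all its roots in the open
lower half-plane. Its argument then has nonzero derivative along $\R$, and
the final roots are simple.
\end{proof}

In particular, if $g$ is circular then $g(S)t^\ell$ is either a power of a
linear polynomial or has simple roots on a vertical line.

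\vspace{0.1in}
Let $\alpha_1,\dots,\alpha_\ell$ be the simple roots and $-\alpha_0$ the
highest root. Write $\sum_{i=0}^\ell c_i\alpha_i=0$ with $c_0=1$, and put
$h=\sum c_i$. Let $f$ be the index of the coroot lattice $Q^\vee$ in $Z$,
and let $L(q)$ be the coefficient of $x^q$ in $\prod_i(1-x^{c_i})^{-1}$.

Fix $q\ge1$. The \textit{affine roots} are the functions
$\hat\alpha=(\alpha,\cdot)+jq$ with $\alpha\in\Phi$, $j\in\Z$. The simple
ones are $\hat\alpha_0=(\alpha_0,\cdot)+q$ and
$\hat\alpha_i=(\alpha_i,\cdot)$ for $i\ge1$. For $w\in W$ let
$\epsilon_\alpha(w)$ be $1$ if $w\alpha\in\Phi^+$ and $0$ otherwise.
Abbreviating the subscript $\alpha_i$ to $i$, put
\[ Y(w)=\sum_{i=0}^\ell c_i\bigl(k_i+m_i\epsilon_i(w)\bigr). \]
For equal intervals the following is due to Yoshinaga \cite{Yo1}, and we
adapt his Worpitzky partition. The empty interval $k=0$, $m=1$ is allowed.

\begin{proposition}\label{alcove}
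The number $fN(q)$ counts the pairs $(w,y)\in W\times Z$ such that
\begin{equation}\label{threshold}
\hat\alpha(y)\ge k_\alpha+m_\alpha\epsilon_\alpha(w)
\end{equation}
for all positive affine roots $\hat\alpha$. If
$m_\alpha\le\langle\alpha,\beta^\vee\rangle(k_\beta+m_\beta)$ for all roots
with $(\alpha,\beta)>0$, then
\begin{equation}\label{alcovesum}
N(q)=\frac1f\sum_{w\in W}L(q-Y(w)).
\end{equation}
\end{proposition}

\begin{proof}
Fix $\rho$ in the open fundamental chamber and a small $\delta>0$. The group
$W\ltimes qQ^\vee$ acts simply transitively on alcoves. Hence each class in
$Z/qQ^\vee$ is represented by $wy$ for a unique pair $(w,y)$ with
$y-\delta w^{-1}\rho$ in the fundamental alcove. This condition says that
$\hat\alpha(y)\ge\epsilon_\alpha(w)$ for all positive $\hat\alpha$, and it
follows from \eqref{threshold}.

Let $w\alpha\in\Phi^+$. The positive integers congruent to $(w\alpha,wy)$
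modulo $q$ are the values at $y$ of the positive affine roots with linear
part $\alpha$. The nonpositive ones are the negatives of the values of those
with linear part $-\alpha$. So $wy$ avoids the arrangement exactly when
\eqref{threshold} holds. This proves the first claim.

The map $y\mapsto(\hat\alpha_i(y))_i$ identifies $Z$ with the integer
solutions of $\sum c_iy_i=q$. It therefore remains to deduce
\eqref{threshold} from the case of simple affine roots. If $\hat\alpha$ is
positive and not simple, there is an $i$ with
$p=\langle\alpha,\alpha_i^\vee\rangle>0$, and
$\hat\alpha'=\hat\alpha-p\hat\alpha_i$ is a positive affine root of smaller
height and of the same length. The inequality passes from $\hat\alpha'$ to
$\hat\alpha$ unless $\epsilon_\alpha=1$ and $\epsilon_{\alpha'}=0$. In that
case $\epsilon_i=1$, and
$\hat\alpha(y)\ge k_\alpha+p(k_i+m_i)\ge k_\alpha+m_\alpha$.
\end{proof}

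\section{The classical root systems}

Let $n\ge2$ and let $[1-k,k+m-1]$ be admissible, so that $k+m\ge2$. For
$e=0,1$ choose integers $0\le\lambda_e\le\mu_e$ of the same parity as $e$,
with $\mu_e\ge1$, and put
\[ J_e=\{j\in\Z: j\equiv e\ (\mathrm{mod}\ 2),\ -\lambda_e<j<\mu_e\}. \]
Then $\#J_e=(\lambda_e+\mu_e)/2-1$. Let $\K$ be the arrangement in $\R^n$
given by
\[ x_i\pm x_j\in[1-k,k+m-1]\quad(i<j),\qquad 2x_i\in J_0\cup J_1. \]
Here $\nu=(n-1)(2k+m-1)+\#J_0+\#J_1$. Call $e$ \textit{low} if $\mu_e<m$ and
\textit{high} if $\mu_e-\lambda_e>2(k+m)$. These conditions exclude each
other, and $e$ is not high if $J_e=\emptyset$.

\begin{theorem}\label{classical}
If $n=2$, then $\K$ satisfies the Riemann hypothesis. Let $n\ge3$. If some
$e$ with $J_e\ne\emptyset$ is low or high, then $\kappa_3<0$. Otherwise
$\chi(\K,t)=g(S)t^n$ for a circular $g$, and in particular $\kappa_3=0$.
\end{theorem}

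We encode points in a way equivalent to the placements of
\cite[\S 4]{Ath}. Let $q$ be a large prime and $x\in\Z_q^n$. Put
$\rho_i=n+1-i$, move each number $x_i-\delta\rho_i$ into $(0,q/2)$ by a map
$y\mapsto\pm y+jq$, and sort the results. They take the form
$z_j-\delta\sigma_j$, where $0\le z_1\le\dots\le z_n<q/2$ are integers and
$\sigma$ is a signed permutation. The pair $(\sigma,z)$ determines $x$. Let
$\tau_e(y)$ be $\mu_e$ for $y>0$ and $\lambda_e$ for $y<0$. Then $x$ avoids
$\K$ if and only if, for all $j$ and all $i<j$,
\begin{gather}
z_j-z_i\ge k+m\,\one(\sigma_j>\sigma_i),\label{diff}\\
z_i+z_j\ge k+m\,\one(\sigma_i+\sigma_j>0),\qquad 2z_j\ge\tau_0(\sigma_j),
\label{sum}
\end{gather}
and the mirror image of \eqref{sum} holds. The \textit{mirror} replaces
$z_j$, $\sigma_j$, $\tau_0$ by $q/2-z_{n+1-j}$, $-\sigma_{n+1-j}$, $\tau_1$.

Call a signed permutation $\sigma$ and an integer vector $z$ a \textit{basic
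pair} if they satisfy \eqref{diff} for $j=i+1$, together with
$2z_1\ge\tau_0(\sigma_1)$ and $q-2z_n\ge\tau_1(-\sigma_n)$. Each basic pair
encodes exactly one $x$ and satisfies all of \eqref{diff}. It has a
\textit{defect} at $0$ if \eqref{sum} fails, and at $1$ if the mirror image
fails. By symmetry we describe only defects at $0$, and then drop the
subscripts from $\lambda_0,\mu_0$.

\begin{lemma}\label{defect}
A basic pair has a defect at $0$ if and only if one of the following holds:
\begin{enumerate}
\item[(L)] $|\sigma_2|<\sigma_1$ and $z_1+z_2<k+m$;
\item[(H)] $\sigma$ has a first positive entry $\sigma_j$, with $j\ge2$ and
$2z_j<\mu$.
\end{enumerate}
Case {\rm(L)} requires $0$ to be low, and case {\rm(H)} requires $0$ to be
high.
\end{lemma}

\begin{proof}
Since $z_i+z_j=(z_1+z_2)+(z_i-z_1)+(z_j-z_2)$, the inequalities for
$z_i+z_j$ follow from \eqref{diff} and the one for $z_1+z_2$. Now
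$z_1+z_2=2z_1+(z_2-z_1)$, so that one can fail only if
$\sigma_1+\sigma_2>0$ and $\sigma_2<\sigma_1$. In that case
$z_1+z_2\ge\mu+k$. If $2z_j\ge\tau_0(\sigma_j)$ fails for some $j$, then
$\sigma_j>0$, and it also fails at the first positive entry. That entry is
not $\sigma_1$, and so $2z_j\ge\lambda+2(k+m)$.
\end{proof}

In case (L) we have $2z_1=\mu+2s$ and $z_2-z_1=k+s'$, with $s,s'\ge0$ and
$2s+s'<m-\mu$. Thus $2z_2=\mu+2k+2(s+s')$. As in \cite[\S 4]{Ath},
\begin{equation}\label{Lambda}
\Lambda(y):=\sum_{s,s'}y^{s+s'}
=\phi_{\lfloor(m-\mu+1)/2\rfloor}(y)\,\phi_{\lceil(m-\mu+1)/2\rceil}(y),
\end{equation}
which is palindromic of degree $m-\mu-1$. Define
\[ \beta=S^{2k}\,\frac{1-S^{2m}}{m(1-S^2)},\qquad
\eta_e=\frac{(1-S^m)(S^{\lambda_e}+S^{\mu_e-m})}{m(1-S^2)}. \]
These are circular; for odd $m$ the second factor in the numerator of
$\eta_e$ vanishes at $S=-1$. If $0$ is low, put
$\gamma_0=S^{\mu+2k-m}\Lambda(S^2)(1-S^m)^2/m^2$, and otherwise put
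$\gamma_0=0$. Define $\gamma_1$ in the same way.

\begin{lemma}\label{product}
The number of basic pairs is the value at $q$ of
$B(t)=\eta_0\eta_1\beta^{n-1}t^n$. If $n\ge3$ and neither $0$ nor $1$ is
high, then
\[ \chi(\K,t)=(\eta_0\beta-\gamma_0)(\eta_1\beta-\gamma_1)\beta^{n-3}t^n. \]
\end{lemma}

\begin{proof}
Put $\omega=2D/(1-S^2)$. The equation $2s_0+\dots+2s_p=q-Y$ has
$\binom{(q-Y)/2+p}{p}$ solutions in nonnegative integers when $q-Y$ is even
and nonnegative. By \eqref{residue},
\begin{equation}\label{binom}
\begin{split}
2^nn!\binom{(t-Y)/2+p}{p}&=(2D)^{n-p}\omega^{p+1}S^Yt^n\\
&=\frac{2^{n-p}n!}{p!}\,(t-Y+p+1)^p+O(t^{p-2}).
\end{split}
\end{equation}
Let $U_1,\dots,U_n$ be independent and uniform on $(-\frac12,\frac12)$.
Their signs and the order of their absolute values define a uniformly random
$\sigma$. Summing over $\sigma$ gives $B(t)=\E[\omega^{n+1}S^Y]\,t^n$, where
\[ Y=\tau_0(U_1)+\sum_{j<n}\bigl(2k+2m\,\one(U_{j+1}>U_j)\bigr)
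+\tau_1(-U_n). \]
Let $V_j$ be the fractional part of $U_j-U_{j+1}$. As in Stanley's
construction \cite{St}, $\one(U_{j+1}>U_j)=U_{j+1}-U_j+V_j$. Hence
\begin{equation}\label{telescope}
Y=\bigl(\tau_0(U_1)-2mU_1\bigr)+\sum_{j<n}(2k+2mV_j)
+\bigl(\tau_1(-U_n)+2mU_n\bigr).
\end{equation}
So $\omega^{n+1}S^Y$ is a product of $n+1$ factors $X_j$, which are
functions of $U_1$, $V_1,\dots,V_{n-1}$, $U_n$ respectively. Any $n$ of
these variables are independent and uniform, because they arise from $U$
modulo $1$ by a unimodular map. Therefore
\[ \E\prod X_j-\prod\E X_j=\E\prod(X_j-\E X_j). \]
The right side is divisible by $D^{n+1}$ and kills $t^n$. The means $\E X_j$
are $\eta_0,\beta,\dots,\beta,\eta_1$; for the first, note that
$\tau_0(U_1)-2mU_1$ is uniform on $(\lambda,\lambda+m)$ or on $(\mu-m,\mu)$
according to the sign of $U_1$. This proves the first claim.

To count pairs with defect (L) at $0$, fix $z_1,z_2$, use \eqref{binom} with
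$p=n-2$, and integrate over $U_1>|U_2|$. The first two factors are replaced
by the single factor
\[ (2D)^2S^{\mu+2k}\Lambda(S^2)\,\bigl(\tfrac12-|U_2|\bigr)S^{-2mU_2}, \]
whose mean is $\gamma_0$. The same argument applies to the variables
$U_2,V_2,\dots,U_n$. The error is still divisible by $D^{n+1}$, since the
new factor is divisible by $D^2$. The replacement may be made at either end
or at both. (For $n=3$ no pair has two defects, and $\gamma_0\gamma_1t^3=0$.)
Inclusion-exclusion completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{classical}]
\textit{The product case}. If $J_e=\emptyset$, then $(\lambda_e,\mu_e)$ is
$(0,2)$ or $(1,1)$. If $e$ is also low, then \eqref{Lambda} gives
\[ \eta_e\beta-\gamma_e=\frac{S^{2k}(1-S^m)^2}{m^2(1-S^2)^2}\cdot
\begin{cases}(1+S)^2,& m\text{ odd},\\ 2(1+S^2),& m\text{ even},\ e=0,\\
4S,& m\text{ even},\ e=1.\end{cases} \]
This is circular, so Lemma \ref{product} proves the last assertion.

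\smallskip
\textit{The obstruction}. Let $n\ge3$. The polynomial $B$ is even or odd in
$T$, and only $O(q^{n-4})$ pairs have two defects. So
$-\kappa_3=C_0+C_1$, where $C_e$ is the coefficient of $T^{n-3}$ in the
number of pairs with a defect at $e$. It suffices to show that $C_0\ge0$,
with strict inequality if $J_0\ne\emptyset$ and $0$ is low or high.

Let $\mathcal E$ be one of the events $|U_2|<U_1$ and $U_1<0<U_2$, each of
probability $1/4$, and fix $z_1,z_2$ satisfying the first two basic
inequalities. By \eqref{binom} and \eqref{telescope}, the number of basic
pairs with these data is
\begin{gather*}
n(n-1)\bigl(T^{n-2}-(n-2)\theta\,T^{n-3}\bigr)+O(T^{n-4}),\\
\text{where}\quad\theta=2z_2-(2k+m-1)-\#J_0-2m\,\E[U_2\mid\mathcal E].
\end{gather*}

Suppose that $0$ is low. Then $\E[U_2\mid\mathcal E]=0$, and the average of
$2z_2$ is $2k+m-1$ because $\Lambda$ is palindromic. Hence
$C_0=n(n-1)(n-2)\Lambda(1)\,\#J_0$.

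Suppose that $0$ is high, and put $K=(\mu-\lambda)/2-k-m-1\ge0$. Only $j=2$
and $j=3$ in (H) affect $C_0$. For $j=2$ we have
$2z_2=\lambda+2(k+m)+2(s+s')$ with $s,s'\ge0$ and $s+s'\le K$. There are
$\binom{K+2}2$ choices, the average of $s+s'$ is $2K/3$, and
$\E[U_2\mid\mathcal E]=1/4$. So the average of $\theta$ is $K/3+1-k-m/2$.

Let $\psi(i)=\binom{i+3}3$ for $i\ge0$ and $\psi(i)=0$ for $i<0$. For $j=3$
the events $U_2<U_1<0<U_3$ and $U_1<U_2<0<U_3$ each have probability $1/16$.
They allow $\psi(K-k)$ and $\psi(K-k-m)$ triples $(z_1,z_2,z_3)$
respectively. By \eqref{binom}, each triple contributes $n(n-1)(n-2)/2$.
Altogether
\[ \frac{2C_0}{n(n-1)(n-2)}
=\psi(K-k)+\psi(K-k-m)-2\psi(K)+(2k+m)\binom{K+2}2. \]
For $i\ge0$ we have $\psi(K)-\psi(K-i)\le i\binom{K+2}2$, strictly if
$i\ge2$. Taking $i=k$ and $i=k+m\ge2$ gives $C_0>0$.

\smallskip
\textit{Rank two}. Here no pair has two defects. Expanding $B$ gives
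$\chi(\K,t)=T^2+v_0+v_1$, where
\[ v_e=\tfrac14\bigl(m^2-2+(\mu_e-\lambda_e-m)^2\bigr)
-\#\{\text{pairs with a defect at }e\}. \]
If $e$ is neither low nor high, then $v_e\ge0$, as $\mu_e-\lambda_e$ is
even. If $e$ is high and $M=(\mu_e-\lambda_e)/2$, the number of defects is
$(K+1)(K+2)\le(M-m+\frac12)^2-\frac14$, so again $v_e\ge0$. If $e$ is low
and $j=m-\mu_e$, that number is $2\Lambda(1)\le(j+1)^2/2$, so
\[ 4v_e\ge(j+\mu_e)^2+(j+\lambda_e)^2-2(j+1)^2-2. \]
This gives $v_0\ge0$ and $v_1\ge-\frac12$. Since $\nu$ is an integer, so is
$v_0+v_1$. Hence $v_0+v_1\ge0$.
\end{proof}

\section{The root systems $G_2$ and $F_4$}

In this section $u=m_l$ and $v=m_s$, and $w\in W$ is uniformly random. For a
proper subset $J$ of the affine Dynkin diagram, each coset $wW_J$ contains
exactly one element with $\epsilon_i=1$ for all $i\in J$. This event
therefore has probability $1/\#W_J$, which determines the joint law of
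$(\epsilon_i)_{i\in J}$. We use three consequences.
\begin{enumerate}
\item[(a)] Different components of $J$ give independent variables.
\item[(b)] Put $\xi_i=2\epsilon_i-1$. The mean of $\prod_{i\in J}\xi_i$ is
$-\frac13,-\frac12,-\frac23,\frac5{24},\frac{13}{72}$ for $J$ of type
$A_2,B_2,G_2,B_4,F_4$ respectively. Every product of an odd number of the
$\xi_i$ has mean $0$, since $w\mapsto w_0w$ reverses all signs.
\item[(c)] Along a chain $i_1,\dots,i_{p-1}$ of type $A_{p-1}$, the sum
$\sum_j j\,\epsilon_{i_j}$ is distributed as the major index of a
permutation of $p$ letters. So it is uniform modulo $p$.
\end{enumerate}
The formulae for $L$ below come from partial fractions; compare \cite{Su}.
In both types $f=1$ and $\nu=\E Y-h/2$.

\begin{proposition}\label{G2}
For $G_2$ and any admissible $I_s,I_l$, every constituent has the form
$T^2+\kappa$ with $\kappa\ge0$. If $u=v\ge2$, then $\kappa>0$.
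\end{proposition}

\begin{proof}
Let $\alpha_0,\alpha_1$ be long and $\alpha_2$ short, so that $c=(1,2,3)$
and
\[ 12L(q)=(q+3)^2-\tfrac76+\tfrac32(-1)^q+\tfrac83\cos\tfrac{2\pi q}3. \]
By Proposition \ref{alcove}, $N(q)=12\,\E L(q-Y)-X$, where $X$ counts the
pairs $(w,y)$ which satisfy \eqref{threshold} for the simple affine roots
but not for all positive ones. Thus $\kappa=V-\frac76+\Theta-X$, where by
(a) and (b)
\[ V=\operatorname{Var}Y=\tfrac{11}{12}u^2-2uv+\tfrac94v^2
\ge\tfrac{17}{36}u^2, \]
and $\Theta\ge-\frac{17}6$ is the mean of the two periodic terms. By (a) and
(c), $\Theta=0$ if $u=1$ or $(u,v)=(2,1)$. In all cases $\kappa\ge V-X-4$.

For large $q$, an affine root violating \eqref{threshold} cannot involve all
three simple affine roots. It cannot be $\hat\alpha_0+\hat\alpha_1$ either,
so it is a positive root of $G_2$. If $\epsilon_1=\epsilon_2$ there is no
violation, since each positive root involves the simple root of its own
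length. Write $y_i=(\alpha_i,y)$.

If $(\epsilon_1,\epsilon_2)=(1,0)$, a violation occurs exactly when
$w(\alpha_1+\alpha_2)\in\Phi^+$ and $y_1+y_2<k_s+v$. There are four such
$w$, and the points $y$ correspond to $s,s'\ge0$ with $s+s'<v-u-k_l$. If
$(\epsilon_1,\epsilon_2)=(0,1)$, a violation occurs exactly when
$w(\alpha_1+3\alpha_2)\in\Phi^+$ and $y_1+3y_2<k_l+u$. Again there are four
such $w$, and the points correspond to $s,s'\ge0$ with $s+3s'<u-3v-3k_s$.
This leaves three cases.

If $j=v-u\ge0$, then $X\le2j(j+1)$ and
$V=\frac76u^2+\frac52uj+\frac94j^2$. So $V-X\ge\frac76u^2$, which gives
$\kappa\ge0$ for $u=1$ and $\kappa>0$ for $u\ge2$.

If $v<u\le3v$, then $X=0$. Either $u\ge3$ and $V>4$, or $(u,v)=(2,1)$ and
$\kappa=\frac34$.

If $j=u-3v\ge1$, then $X\le\frac23(j+1)(j+2)$ and
$V=\frac{11}{12}j^2+\frac72jv+\frac92v^2$. So
$V-X\ge\frac14j^2+\frac32j+\frac{19}6>4$.
\end{proof}

\begin{proposition}\label{F4}
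For $F_4$, assume \eqref{ineq}. If $u=v=1$, every constituent is $T^4$.
Otherwise every constituent has four distinct roots with real part $\nu$.
\end{proposition}

\begin{proof}
The inequalities \eqref{ineq} are the hypothesis of \eqref{alcovesum}, so
$N(q)=1152\,\E L(q-Y)$. Number the affine diagram along its path, so that
$c=(1,2,3,4,2)$ and the nodes $0,1,2$ are long. With $x=q+6$,
\[ 1152L(q)=x^4-17x^2+\tfrac{163}6+(-1)^q\bigl(9x^2-\tfrac{81}2\bigr)
+\tfrac{256}3\cos\tfrac{2\pi q}3+72\cos\tfrac{\pi q}2. \]
The centred variable is
$Y_0=Y-\E Y=\frac12(u\xi_0+2u\xi_1+3u\xi_2+4v\xi_3+2v\xi_4)$. By (a) and
(b), the nonempty products of distinct $\xi_i$ with nonzero mean are those
indexed by $01,12,23,34,0123,1234,0134$. Their means are
$-\frac13,-\frac13,-\frac12,-\frac13,\frac5{24},\frac{13}{72},\frac19$.
Expanding gives
\begin{align*}
Q&:=6\,\E Y_0^2=13u^2-18uv+22v^2,\\
P&:=6\,\E Y_0^4=67u^4-171u^3v+316u^2v^2-252uv^3+166v^4,
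\end{align*}
and $\E[\xi_0\xi_2Y_0^2]=u(u-v)/6$. Also $(-1)^Y=(\xi_0\xi_2)^u$. So the
constituent is $T^4+AT^2+B$ with $B=P/6+R$, where
\[ \begin{array}{l|l|l}
&A&R\\ \hline
u\text{ odd}&Q-17&-\frac{17}6Q+\frac{163}6+\frac32(-1)^qu(u-v)+\Theta\\[2pt]
u\text{ even},\ q\text{ odd}&Q-26&-\frac{13}3Q+\frac{203}3+\Theta\\[2pt]
u\text{ even},\ q\text{ even}&Q-8&-\frac43Q-\frac{40}3+\Theta.
\end{array} \]
Here $\Theta$ is the mean of the two cosine terms, so $-115<\Theta<158$. In
the second row $q-Y$ is odd, so $\Theta\ge-\frac{128}3$. We need $A>0$ and
$0<4B<A^2$ when $(u,v)\ne(1,1)$.

If $u\le2$, then $\Theta=0$ by (a) and (c). For $u,v\le2$ the pairs $(A,B)$
are therefore as follows, and they are as required:
\[ \begin{array}{c|cccc}
(u,v)&(1,1)&(1,2)&(2,1)&(2,2)\\ \hline
q\text{ odd}&(0,0)&(48,116)&(12,8)&(42,109)\\
q\text{ even}&(0,0)&(48,113)&(30,41)&(60,232).
\end{array} \]
Otherwise $Q\ge\frac{205}{22}\max(u,v)^2>83$. Since $9u|u-v|\le Q$, each row
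gives $-\frac{13}3Q<R<40$. Moreover $Q^2/3\le P\le Q^2/2$, because the
quadratic forms in parentheses below are positive for $u,v>0$:
\begin{align*}
3P-Q^2&=u^2(32u^2-45uv+52v^2)+v^2(36uv+14v^2),\\
Q^2-2P&=u^2(35u^2-126uv+114v^2)+v^2(150u^2-288uv+152v^2).
\end{align*}
Hence $B>Q^2/18-13Q/3>0$ and $4B<Q^2/3+160<(Q-26)^2\le A^2$.
\end{proof}

\begin{lemma}\label{F4obs}
For the same intervals $I_s,I_l$ in all three systems,
\[ \kappa_3(F_4)=12\,\kappa_3(B_3)+12\,\kappa_3(C_3). \]
\end{lemma}

\begin{proof}
Write $\chi=\sum_j(-1)^jp_jt^{\ell-j}$. Group the terms of \eqref{whitney}
by the span of their normal vectors. This expresses $p_j$ as the sum, over
parabolic subsystems of rank $j$, of their own top coefficients, and these
are multiplicative over components. Let $x=\#I_l$ and $y=\#I_s$. Let
$d_l,d_s,d,d_B,d_C$ be the top coefficients for long $A_2$, short $A_2$,
$B_2$, $B_3$ and $C_3$. Counting parabolic subsystems
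\cite[App.\ C]{OT}, we have for $F_4$
\[ p_2=16d_l+16d_s+18d+72xy,\qquad p_3=12d_B+12d_C+48d_ly+48d_sx, \]
and $\kappa_3=-8\nu^3+2\nu p_2-p_3$ with $\nu=3(x+y)$. For $B_3$,
\[ \kappa_3=-2(2x+y)^3+(2x+y)(4d_l+3d+6xy)-d_B. \]
The formula for $C_3$ follows by exchanging long and short. Substitution
gives the identity.
\end{proof}

\section{Constituents for equal intervals}

From now on all $I_\alpha$ equal $[1-k,k+m-1]$, so $\nu=kh+(m-1)h/2$. For a
root of unity $\zeta$ put
\[ \Omega_\zeta=\prod_{i:\ \zeta^{c_i}\ne1}
\frac{1-S^{c_i}}{1-\zeta^{c_i}S^{c_i}}\ t^\ell. \]
Each factor is a power series divisible by $D$. So $\Omega_1=t^\ell$, and
$\Omega_\zeta=0$ unless the order of $\zeta$ divides some $c_i$. The next
formula restates results of Yoshinaga \cite{Yo1,Yo2} and Lam and Postnikov
\cite{LP}. Tamura \cite{Ta} uses a closely related decomposition.

\begin{proposition}\label{waves}
We have
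\[ \chi_r=S^{kh}\prod_{i=0}^\ell\frac{\phi_m(S^{c_i})}m\ \Omega,
\qquad\text{where}\quad\Omega=\sum_{\zeta^m=1}\zeta^{kh-r}\,\Omega_\zeta. \]
\end{proposition}

\begin{proof}
Let $R(x)=f^{-1}\sum_wx^{\sum c_i\epsilon_i(w)}$. By \eqref{alcovesum},
$\sum_{q\ge1}N(q)x^q=x^{kh}R(x^m)/\prod(1-x^{c_i})$. For the empty
arrangement this reads $\sum_j j^\ell x^j=R(x)/\prod(1-x^{c_i})$.
Eliminating $R$,
\[ \sum_{q\ge1}N(q)x^q=x^{kh}\prod_i\phi_m(x^{c_i})\sum_{j\ge0}j^\ell x^{mj}.
\]
Extracting coefficients with a sum over $m$th roots of unity gives
\[ \chi_r=m^{-\ell-1}S^{kh}\sum_{\zeta^m=1}\zeta^{kh-r}
\prod_i\phi_m(\zeta^{c_i}S^{c_i})\,t^\ell. \]
Finally $\phi_m(\xi y)=\phi_m(y)(1-y)/(1-\xi y)$ when $\xi^m=1$.
\end{proof}

\begin{proposition}\label{ABCD}
Theorem \ref{main2} holds in types $A$, $B$, $C$ and $D$.
\end{proposition}

\begin{proof}
In type $A$, and in the other types for odd $m$, we have $\Omega=t^\ell$
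and Lemma \ref{debruijn} applies. So let $m$ be even. Exactly $p$ of the
$c_i$ equal $1$ and the rest equal $2$, where $p=2$ in types $B,C$ and $p=4$
in type $D$. Thus $\Omega=(1+(-1)^r\tanh^p(D/2))\,t^\ell$. Since
$\phi_m(y)=(1+y)\phi_{m/2}(y^2)$, the polynomial $\chi_r$ is obtained by
applying a circular operator to
\[ G=\cosh^{\ell+1-p}(D)\,\bigl(\cosh^p(D/2)+(-1)^r\sinh^p(D/2)\bigr)t^\ell.
\]
Unless $p=4$ and $r$ is even, the operator here is a positive power of
$\cosh D$, and we are done by Lemma \ref{debruijn}.

In the remaining case $\ell\ge4$ and
$2G=\cosh^{\ell-3}(D)(1+\cosh^2D)\,t^\ell$. Write
$2G=(\sinh D/D)^{\ell+1}P$. By \eqref{residue} and the substitution
$y=\tanh x$,
\[ \frac{P}{\ell!}=\res_{y=0}\ \frac{2-y^2}{y^{\ell+1}}
\Bigl(\frac{1+y}{1-y}\Bigr)^{t/2}dy=2M_\ell-M_{\ell-2}, \]
where $\sum_j M_j(t)y^j=((1+y)/(1-y))^{t/2}$ defines the Mittag-Leffler
polynomials. They satisfy $M_0=1$, $M_1=t$ and
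$(j+1)M_{j+1}=tM_j+(j-1)M_{j-1}$. By induction, for $\re t>0$ no $M_j$
vanishes and every $M_{j+1}/M_j$ has positive real part. The recurrence
gives
\[ \frac{P}{(\ell-1)!\,M_{\ell-1}}=2t+(\ell-4)\frac{M_{\ell-2}}{M_{\ell-1}}.
\]
So $P$ has no root with $\re t>0$. Being even or odd, it has all its roots
on the imaginary axis. Now $\sinh D/D=\prod_{j\ge1}\cosh(D/2^j)$. By Lemma
\ref{debruijn} and continuity, these factors keep the roots on the axis.
Applying one factor $\cosh(D/2)$ last shows that the roots of $G$ are
simple. The lemma then applies to $\chi_r$.
\end{proof}

\begin{proposition}\label{E}
Theorem \ref{main2} holds for $E_6$, $E_7$ and $E_8$.
\end{proposition}

\begin{proof}
The numbers $c_i$ are $(1,1,1,2,2,2,3)$, $(1,1,2,2,2,3,3,4)$ and
$(1,2,2,3,3,4,4,5,6)$, with $\sum c_i^2=24$, $48$ and $120$. To compute
$\Omega_\zeta$, use
\[ \frac{1-S^c}{1-\xi S^c}
=\frac{2\tanh(cD/2)}{(1-\xi)+(1+\xi)\tanh(cD/2)}. \]
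The result depends only on the order $d$ of $\zeta$, and we denote it by
$\Omega_d$. The nonzero ones with $d>1$ are
\[ \begin{array}{c|l|l|l}
d&E_6&E_7&E_8\\ \hline
2&\frac{135}2t^2-135&\frac{945}2t^3-4725t&4725t^4-207900t^2+1196685\\[3pt]
3&\frac{640}3&\frac{17920}3t&\frac{716800}3t^2-3942400\\[3pt]
4&&11340&1360800t\\[3pt]
5&&&\frac{27869184}5\\[3pt]
6&&&3225600.
\end{array} \]
Thus $\Omega=t^\ell+\sum_{d\mid m,\,d>1}\rho_d\Omega_d$, where $\rho_d$ is
real and $|\rho_d|\le\varphi(d)$, Euler's function. Since $h$ is even,
$\rho_4=0$ for odd $r$ and $\rho_4=\pm2$ for even $r$. Let $\Omega^*$ and
$\chi^*$ be obtained from $\Omega$ and $\chi_r$ by omitting the term $d=4$.
Then $\Omega^*$ is even or odd. We claim that $\chi^*$ has simple roots with
real part $\nu$.

For $G=\sum g_jt^j$ put $\|G\|=\sum|g_j|\Delta^{j-\ell}$, and let
$\Sigma=\sum\varphi(d)\|\Omega_d\|$, summed over the orders $d>1$ that can
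occur in $\Omega^*$. If $\Sigma<1$, all roots of $\Omega^*$ have modulus
less than $\Delta$. Each $\phi_m(S^c)$ is a product of $m-1$ factors
$S^c-\xi$ with $|\xi|=1$ and $\xi\ne1$. So Lemma \ref{debruijn} proves the
claim if also $4\Delta^2\le(m-1)\sum c_i^2$. Both conditions hold in the
following cases:
\[ \begin{array}{c|ccccc}
\Phi&E_6&E_7&E_7&E_8&E_8\\
m&\ge3&3&\ge4&4&\ge5\\ \hline
d&2,3&3&2,3&2&2,3,5,6\\
\Delta^2&12&24&36&90&120\\
\Sigma<&0.80&0.87&0.73&0.89&0.91.
\end{array} \]

There remain $m=2$, and $m=3$ for $E_8$. Proposition \ref{waves} gives the
following polynomials, listed first for $m\nmid r$ and then for $m\mid r$:
{\small
\[ \begin{array}{ll}
E_6,\ m=2:&T^6+90T^4+1305T^2+1716,\\
&T^6+90T^4+1440T^2+2256;\\[2pt]
E_7,\ m=2:&T(T^6+252T^4+12600T^2+105504),\\
&T(T^6+252T^4+13545T^2+130074);\\[2pt]
E_8,\ m=2:&T^8+840T^6+161280T^4+7062720T^2+33354624,\\
&T^8+840T^6+170730T^4+8347920T^2+45684669;\\[2pt]
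E_8,\ m=3:&T^8+2240T^6+1221360T^4+161762720T^2+2444138728,\\
&T^8+2240T^6+1221360T^4+162479520T^2+2489655528.
\end{array} \]}%
Drop the factor $T$ for $E_7$ and regard these as polynomials in $-T^2$. The
four pairs alternate in sign at the points
\begin{gather*}
(0,5,50,\infty),\qquad(0,30,100,\infty),\\
(0,30,100,400,\infty),\qquad(0,100,400,1000,\infty)
\end{gather*}
respectively. This proves the claim.

We have $\chi_r=\chi^*$ unless $\Phi$ is $E_7$ or $E_8$, $4\mid m$ and $r$
is even. In that case $\chi_r=\chi^*\pm22680$ for $E_7$ and
$\chi_r=\chi^*\pm2721600\,T$ for $E_8$. Let $T$ be purely imaginary. For
$E_7$ the value of $\chi^*$ is purely imaginary, so $\chi_r\ne0$. For $E_8$
it is real, so $\chi_r=0$ would force $T=0$ and $\chi^*=0$. This is
impossible, because $\chi^*$ is even in $T$ and has simple roots.
\end{proof}

\section{Proofs of the Main Theorems}

\begin{proof}[Proof of Theorem \ref{main1}]
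The system $G_2$ is covered by Proposition \ref{G2}. For $B_\ell$ and
$C_\ell$ the arrangement is of the form $\K$, so Theorem \ref{classical}
covers rank two. Let $\ell\ge3$. We know that (i) implies (ii) and that (ii)
implies $\kappa_3=0$. We show that (iii) implies (i), and that
$\kappa_3<0$ when (iii) fails.

For $B_\ell$ we have $(k,m)=(k_l,m_l)$, $J_1=\emptyset$ and
$J_0=2I_s\ne\emptyset$. Here $\mu_0=2b_s+2$ and $\mu_0-\lambda_0=2m_s$. So
$0$ is neither low nor high exactly when \eqref{ineq} holds.

For $C_\ell$ we have $(k,m)=(k_s,m_s)$ and $J_0\cup J_1=I_l$. Suppose that
$\#I_l\ge2$, so both $J_e$ are nonempty. The smaller $\mu_e$ is $b_l+1$, and
the larger $\mu_e-\lambda_e$ is $m_l$ rounded up to an even number. Again
neither $0$ nor $1$ is low or high exactly when \eqref{ineq} holds. If
$I_l=\{1\}$, then $J_0=\emptyset$ and $(\lambda_1,\mu_1)=(1,3)$. The
condition becomes $m_s\le3$, whereas \eqref{ineq} says $m_s\le2$. In both
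types Theorem \ref{classical} and Lemma \ref{debruijn} now give the result.

For $F_4$, Proposition \ref{F4} applies if \eqref{ineq} holds. Otherwise
$\kappa_3(B_3)<0$, while $\kappa_3(C_3)\le0$ by Theorem \ref{classical}. So
$\kappa_3(F_4)<0$ by Lemma \ref{F4obs}.

The assertion on simple roots is part of Lemma \ref{debruijn} and
Proposition \ref{F4}, and is automatic in rank two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Propositions \ref{G2} and \ref{F4} with $u=v=a+b$, and Propositions
\ref{ABCD} and \ref{E}.
\end{proof}

\section{Remarks}

1. Theorem \ref{classical} settles the family proposed in
\cite[\S 6, Remark 3]{Ath}, where the case $a=b=c$ is treated. Its
hyperplanes are $x_i=0,\dots,b$, $2x_i=1,3,\dots,2c-1$ and
$x_i\pm x_j=0,\dots,a$, with $a\ge1$ and $b,c\ge0$. For $n\ge3$ the Riemann
hypothesis holds if and only if $(a-2)/2\le b\le a+1$ and either $c=0$ or
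$(a-1)/2\le c\le a+1$.

\vspace{0.1in}
2. In both main theorems the functional equation is the only obstruction to
the Riemann hypothesis. This fails if the two extensions are combined. Take
$C_7$ with $I_s=[0,1]$ and $I_l=[1,2]$, which satisfy \eqref{ineq}, and let
$q$ be even. The count of Lemma \ref{product} applies separately to the
integral and half-integral coweights, with $(\lambda,\mu)=(0,4)$ and $(1,3)$
respectively at both ends. The even constituent is the average
\[ \tfrac12\bigl((1-S+S^2)^2+S^2\bigr)S^{12}t^7=T(T^6+42T^4+490T^2+434). \]
It satisfies the functional equation. However, the cubic
$y^3-42y^2+490y-434$ is positive for $y\ge9$ and its roots sum to $42$, so
they are not all real.

\vspace{0.1in}
3. Propositions \ref{alcove} and \ref{waves} and Lemma \ref{debruijn} are
case-free, but the estimates for $\Omega$ are not. A case-free proof of
Conjecture \ref{conj} remains open. By Theorem \ref{main2}, such a proof
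cannot apply to all constituents alike.

\begin{thebibliography}{KTT}

\bibitem[AT]{AT} T.~Abe and H.~Terao, \textit{The freeness of Shi--Catalan
arrangements}, European J. Combin. \textbf{32} (2011), 1191--1198.

\bibitem[Ath]{Ath} C.~A.~Athanasiadis, \textit{Extended Linial hyperplane
arrangements for root systems and a conjecture of Postnikov and Stanley},
J. Algebraic Combin. \textbf{10} (1999), 207--225; numbering as in
arXiv:math/9705223.

\bibitem[dB]{dB} N.~G.~de Bruijn, \textit{The roots of trigonometric
integrals}, Duke Math. J. \textbf{17} (1950), 197--226.

\bibitem[CLW]{CLW} Y.~Chen, A.~Li and S.~Wang, \textit{Interval deformations
of Coxeter arrangements}, arXiv:2608.29203.

\bibitem[KTT]{KTT} H.~Kamiya, A.~Takemura and H.~Terao, \textit{Periodicity
of non-central integral arrangements modulo positive integers}, Ann. Comb.
\textbf{15} (2011), 449--464.

\bibitem[LP]{LP} T.~Lam and A.~Postnikov, \textit{Alcoved polytopes II},
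arXiv:1202.4015.

\bibitem[OT]{OT} P.~Orlik and H.~Terao, \textit{Arrangements of
Hyperplanes}, Springer, Berlin, 1992.

\bibitem[PS]{PS} A.~Postnikov and R.~P.~Stanley, \textit{Deformations of
Coxeter hyperplane arrangements}, J. Combin. Theory Ser. A \textbf{91}
(2000), 544--597.

\bibitem[St]{St} R.~P.~Stanley, \textit{Eulerian partitions of a unit
hypercube}, in Higher Combinatorics (M.~Aigner, ed.), Reidel, Dordrecht,
1977, p.~49.

\bibitem[Su]{Su} R.~Suter, \textit{The number of lattice points in alcoves
and the exponents of the finite Weyl groups}, Math. Comp. \textbf{67}
(1998), 751--758.

\bibitem[Ta]{Ta} S.~Tamura, \textit{Postnikov--Stanley Linial arrangement
conjecture}, J. Algebraic Combin. (2023); arXiv:2012.05634.

\bibitem[Yo1]{Yo1} M.~Yoshinaga, \textit{Worpitzky partitions for root
systems and characteristic quasi-polynomials}, Tohoku Math. J. \textbf{70}
(2018), 39--63.

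\bibitem[Yo2]{Yo2} M.~Yoshinaga, \textit{Characteristic polynomials of
Linial arrangements for exceptional root systems}, J. Combin. Theory Ser. A
\textbf{157} (2018), 267--286.

\end{thebibliography}
\end{document}
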